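\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gap}{gap}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sbb}{\mathbb S}
\newcommand{\Abb}{\mathbb A}
\newcommand{\Bbf}{\mathbb B}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\Ncal}{\mathcal N}
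\newcommand{\Pcal}{\mathcal P}
\newcommand{\Qbf}{\mathbf Q}
\newcommand{\Gs}{\mathscr G}
\newcommand{\Hs}{\mathscr H}
\newcommand{\eps}{\varepsilon}
\newcommand{\dpr}[1]{\langle #1\rangle}

\title[BBM representations for differential operators]{Bourgain--Brezis--Mironescu representations\\ for linear differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all homogeneous constant coefficient operators $\Acal$, of any order $k$, for which a total variation semi-norm of $\Acal u$ is a limit of non-local energies of $k$-th differences of $u$. Such a representation holds on all Lipschitz domains if and only if $\Acal$ is elliptic and has the rank-one property. Radial mollifiers suffice exactly for systems of symmetrized derivatives of tensor fields. Our formula contains those of D\'avila for $BV$ and of Arroyo-Rabasa and Bonicatto for $BD$. We also determine, for every $1\le p<\infty$, the operators whose function space is characterized by the boundedness of such energies, and we show that first-order operators without the rank-one property admit no limit formula even with $N$-point differences.
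\end{abstract}

\maketitle

\section{Introduction}
Let $d\ge2$ and $k\ge1$, let $\Omega\subset\R^d$ be a non-empty open set, and let $V,W$ be finite-dimensional Euclidean spaces. We denote by $\Pcal$ the space of homogeneous polynomials $M\colon\R^d\to V$ of degree $k$, and we regard the derivative $D^ku(x)$ of a map $u\colon\Omega\to V$ as the element $h\mapsto\partial_h^ku(x)$ of $\Pcal$. Every homogeneous operator of order $k$ with constant coefficients can be written as
\[
\Acal u=A(D^ku),\qquad A\colon\Pcal\to W\ \text{linear}.
\]
Its symbol is $\Abb(\xi)z\coloneqq A(\dpr{\xi,\cdot}^kz)$. The operator is \emph{elliptic} if $\Abb(\xi)$ is injective for all $\xi\in\R^d\setminus\{0\}$, and \emph{$\C$-elliptic} if $\Abb(\xi)$ is injective on $V+iV$ for all $\xi\in\C^d\setminus\{0\}$. After shrinking $W$ and discarding the components of $u$ on which $\Acal u$ does not depend, we may and shall assume that $A$ is onto and that
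\begin{equation}\label{eq:nondeg}
\bigcap_{\xi\in\R^d}\ker\Abb(\xi)=\{0\}.
\end{equation}

For $p\in(1,\infty)$, let $X^\Acal_p(\Omega)$ be the space of all $u\in L^p(\Omega;V)$ with $\Acal u\in L^p(\Omega;W)$. Let $X_1^\Acal(\Omega)=BV^\Acal(\Omega)$ be the space of all $u\in L^1(\Omega;V)$ for which $\Acal u$ is a bounded Radon measure. These are Banach spaces with their graph norms. If $\Qbf$ is a norm on $W$, then $\int_\Omega\Qbf(\Acal u)^p$ stands for the $\Qbf$-total variation of $\Acal u$ when $p=1$, and it equals $\infty$ for $u\in L^p\setminus X^\Acal_p$. The gradient gives the space $BV$, and the symmetric gradient $Eu=\frac12(Du+Du^T)$ gives the space $BD$ of functions with bounded deformation.

For these two operators, $\int_\Omega\Qbf(\Acal u)^p$ is known to be a limit of integrals of difference quotients, for a suitable $\Qbf$. In this paper we find all the operators for which this is the case. We begin with the known formulas.

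\subsection{Background theory for the gradient and the symmetric gradient}
Let $\rho_\eps\ge0$ be \emph{radial mollifiers}, that is, radial functions of integral one whose mass outside any ball $B_\delta$ tends to zero with $\eps$. Bourgain, Brezis and Mironescu~\cite{BBM} recovered the $W^{1,p}$ semi-norm as the limit of the $\rho_\eps$-averages of difference quotients, and D\'avila~\cite{D} did the same for $BV$. Non-radial kernels were treated by Ponce~\cite{Ponce}, and higher derivatives by Borghol~\cite{Borghol}. For the symmetric gradient on a Lipschitz domain, one has
\begin{equation}\label{eq:AB}
\lim_{\eps\to0^+}\iint_{\Omega\times\Omega}\frac{|\dpr{u(y)-u(x),y-x}|^p}{|y-x|^{2p}}\,\rho_\eps(y-x)\,dy\,dx=\int_\Omega\Qbf_p(Eu)^p
\end{equation}
for all $u\in L^p(\Omega;\R^d)$, where $\Qbf_p(M)^p$ is the mean of $|\dpr{M\omega,\omega}|^p$ over $\Sbb^{d-1}$. This is due to Mengesha~\cite{M} for $p>1$. The case $p=1$ is the main theorem of Arroyo-Rabasa and Bonicatto~\cite{AB}.

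Later work has provided sharp conditions on the kernels~\cite{DDP,GS,LZ}, formulas on arbitrary open sets~\cite{LW} and non-local Korn inequalities~\cite{HM,MS}. In these works the underlying operator is a full derivative or the symmetric gradient.

\subsection{Background theory for general operators}
If difference quotients are averaged \emph{before} the norm is taken, every first-order operator has a non-local approximation; see Arroyo-Rabasa~\cite{AR2}. In~\eqref{eq:AB} the norm is taken first, so there is no cancellation between different pairs of points. The problem of characterizing the operators with a criterion of this second kind is mentioned in~\cite[footnote~2]{AR2}, as work in progress of Arroyo-Rabasa, Buccheri and Van Schaftingen. We are not aware that this work has appeared.

The relevant algebraic condition is known from the theory of slicing. Put
\[
\Ncal\coloneqq\ker A\subset\Pcal,\qquad \Ncal(h)\coloneqq\{M(h):M\in\Ncal\}\subset V.
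\]
Two operators are \emph{equivalent} if they have the same space $\Ncal$.

\begin{definition}
The operator $\Acal$ has the \emph{rank-one property} if every $M\in\Pcal$ such that $M(\omega)\in\Ncal(\omega)$ for all $\omega\in\Sbb^{d-1}$ belongs to $\Ncal$. A probability measure $\sigma$ on $\Sbb^{d-1}$ is \emph{determining} if this holds with ``all $\omega$'' replaced by ``$\sigma$-almost all $\omega$''.
\end{definition}

By Lemma~\ref{lem:alg} below, the rank-one property holds if and only if a determining measure exists, and if and only if $\Acal$ is equivalent to an operator
\begin{equation}\label{eq:B}
\Bcal u=\big(\partial_{\omega_i}^k\dpr{u,v_i}\big)_{i=1}^n,\qquad \omega_i\in\Sbb^{d-1},\ v_i\in V.
\end{equation}
The property was introduced by Arroyo-Rabasa~\cite{AR1} to characterize the spaces $BV^\Acal$ that can be sliced along lines. For $k=1$, it says that $\Ncal$ is a reflexive space of matrices in the sense of operator theory~\cite{Larson}.

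\subsection{Main results}
We write
\[
\Delta_h^ku(x)\coloneqq\sum_{j=0}^k(-1)^{k-j}\binom kj u(x+jh),\qquad \Omega_h\coloneqq\bigcap_{j=0}^k(\Omega-jh).
\]
Lipschitz sets are understood to have uniformly Lipschitz boundary, and they may be unbounded. Let $\tau_\eps$ be probability measures on $(0,\infty)$ such that $\tau_\eps((\delta,\infty))\to0$ for all $\delta>0$. Given a determining measure $\sigma$, let $\rho_\eps$ be the image of $\tau_\eps\otimes\sigma$ under $(r,\omega)\mapsto r\omega$. Radial mollifiers are of this form, with $\sigma$ the normalized surface measure. Since $\sigma$ is determining,
\[
\Qbf_p(AM)\coloneqq\Big(\int_{\Sbb^{d-1}}\dist(M(\omega),\Ncal(\omega))^p\,d\sigma(\omega)\Big)^{1/p}
\]
is a well-defined norm on $W$.

\begin{theorem}\label{thm:rep}
Let $p\in[1,\infty)$ and let $\sigma$ be determining for $\Acal$. Assume that $\Omega$ is convex, or that $\Omega$ is Lipschitz and $\Acal$ is elliptic. Then, for every $u\in L^p(\Omega;V)$,
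\begin{equation}\label{eq:rep}
\lim_{\eps\to0^+}\int_{\R^d}\int_{\Omega_h}\frac{\dist(\Delta_h^ku(x),\Ncal(h))^p}{|h|^{kp}}\,dx\,d\rho_\eps(h)=\int_\Omega\Qbf_p(\Acal u)^p\in[0,\infty].
\end{equation}
\end{theorem}

For $\Acal=E$, the space $\Ncal$ consists of the skew-symmetric matrices, $\Ncal(h)=h^\perp$, and~\eqref{eq:rep} becomes~\eqref{eq:AB}.

Our principal result is that no choice of integrands and kernels reaches beyond the operators in Theorem~\ref{thm:rep}. Consider any family of energies
\begin{equation}\label{eq:G}
\Gs_\eps(u)\coloneqq\int_{\R^d\setminus\{0\}}\int_{\Omega_h}f_\eps(h,\Delta_h^ku(x))^p\,dx\,d\nu_\eps(h),
\end{equation}
where $\nu_\eps$ is a $\sigma$-finite Borel measure, $f_\eps$ is Borel, and each $f_\eps(h,\cdot)$ is a semi-norm on $V$. Writing $|f_\eps|(h)\coloneqq\max_{|z|=1}f_\eps(h,z)$, we assume only that the long-range interactions remain bounded:
\begin{equation}\label{eq:tail}
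\limsup_{\eps\to0^+}\int_{\{|h|\ge r\}}|f_\eps|^p\,d\nu_\eps<\infty\qquad\text{for all }r>0.
\end{equation}

\begin{definition}
Such a family is a \emph{$p$-representation} of $\Acal$ on $\Omega$ if there is a norm $\Qbf$ on $W$ with $\Gs_\eps(u)\to\int_\Omega\Qbf(\Acal u)^p$ for all $u\in L^p(\Omega;V)$. It is a \emph{$p$-criterion} for $\Acal$ on $\Omega$ if
\[
X_p^\Acal(\Omega)=\Big\{u\in L^p(\Omega;V):\limsup_{\eps\to0^+}\Gs_\eps(u)<\infty\Big\}.
\]
\end{definition}

Every representation is a criterion. In the following statements the family may depend on the domain.

\begin{theorem}\label{thm:class}
The following are equivalent:
\begin{enumerate}
\item[(a)] $\Acal$ is elliptic and has the rank-one property;
\item[(b)] for every $p\in[1,\infty)$, $\Acal$ has a $p$-representation on every Lipschitz open set;
\item[(c)] for some $p\in[1,\infty)$, $\Acal$ has a $p$-representation on every bounded Lipschitz domain;
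\item[(d)] $\Acal$ has a $1$-criterion on every bounded Lipschitz domain.
\end{enumerate}
On a fixed convex open set, for instance $\R^d$, the existence of a $1$-representation and the existence of a $1$-criterion are both equivalent to the rank-one property alone.
\end{theorem}

For radial mollifiers the answer is more concrete. If $w$ is a field of symmetric $m$-tensors, its symmetrized derivative $\sym D^kw$ is the symmetric tensor field given by $\dpr{\sym D^kw,\omega^{\otimes(m+k)}}=\dpr{\partial_\omega^kw,\omega^{\otimes m}}$. When $k=1$, the cases $m=0$ and $m=1$ are the gradient and the symmetric gradient.

\begin{corollary}\label{cor:radial}
Let $\Omega$ be Lipschitz and let $\rho_\eps$ be radial mollifiers. The following are equivalent:
\begin{enumerate}
\item[(a)] the normalized surface measure is determining;
\item[(b)] $\Acal$ is equivalent to $u\mapsto(\sym D^k(L_iu))_{i=1}^n$ for some $m\ge0$ and some linear maps $L_i\colon V\to\Sym^m(\R^d)$;
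\item[(c)] $\Acal$ has a $1$-criterion on $\Omega$ with $\nu_\eps=|h|^{-k}\rho_\eps\,dh$ and $f_\eps(h,z)=f(h/|h|,z)$, for some bounded Borel family of semi-norms $f(\omega,\cdot)$.
\end{enumerate}
In this case, \eqref{eq:rep} holds with these mollifiers for all $p\in[1,\infty)$.
\end{corollary}

For $p>1$, criteria exist for a larger class of operators than representations do. This class can also be identified, and it does not depend on $p$. We write $\asymp$ for a two-sided bound with positive constants.

\begin{theorem}\label{thm:p}
Let $p\in(1,\infty)$.
\begin{enumerate}
\item[(i)] $\Acal$ has a $p$-criterion on every bounded Lipschitz domain if and only if it is $\C$-elliptic.
\item[(ii)] $\Acal$ has a $p$-criterion on $\R^d$ if and only if there are finitely many $\omega_i\in\Sbb^{d-1}$ and $v_i\in V$ such that
\begin{equation}\label{eq:symbol}
|\Abb(\xi)z|\asymp\sum_{i=1}^n|\dpr{\xi,\omega_i}|^k\,|\dpr{z,v_i}|\qquad\text{for all }\xi\in\R^d,\ z\in V.
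\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}[Examples]
Let $k=1$.
\begin{enumerate}
\item Corollary~\ref{cor:radial} applies to the symmetric $m$-tensor fields of bounded deformation of Bredies~\cite{Bredies}, for which $\dist(z,\Ncal(\omega))=|\dpr{z,\omega^{\otimes m}}|$. It also applies to the trace-free gradient, for which $\Ncal(\omega)=\R\omega$.
\item In $\R^3$, the operator $(Eu,\partial_1u^2)$ is elliptic and has the rank-one property. Since $\Ncal(\omega)=\omega^\perp$ whenever $\omega_3\ne0$, the surface measure is not determining. This operator has a representation, but not a radial one.
\item For the trace-free symmetric gradient, $\Ncal(\omega)=\R^d$ for all $\omega$, so the rank-one property fails. If $d\ge3$, this operator is $\C$-elliptic. It then has a $p$-criterion for every $p>1$, but none for $p=1$.
\item Condition~\eqref{eq:symbol} is necessary for a criterion for every $p\ge1$ and every $\Omega$ (Proposition~\ref{prop:blowup}). By~\eqref{eq:nondeg}, it makes $\Abb(\xi)$ injective for almost every $\xi$. Hence the divergence and the curl have no criterion at all.
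\end{enumerate}
\end{remark}

One may try to avoid the obstruction at $p=1$ by using more points. An \emph{$N$-point difference} is an expression
\[
\theta u(x)=\sum_{j=1}^N\dpr{u(x+h_j),v_j},\qquad h_j\in\R^d,\quad v_j\in V,\quad \sum_{j=1}^Nv_j=0.
\]
Fix $N$. Let $\pi_n$ be $\sigma$-finite Borel measures on the set of those $\theta=(h_j,v_j)_j$ with $|h_j|\le r_n$ for all $j$, where $r_n\to0$, and put
\begin{equation}\label{eq:H}
\Hs_n(u)\coloneqq\int\|\theta u\|_{L^1(\R^d)}\,d\pi_n(\theta).
\end{equation}
This includes Euclidean norms of vector-valued differences, because $|y|$ is a multiple of the mean of $|\dpr{y,e}|$ over unit vectors $e$. The boundedness of suitable energies of this kind characterizes $BV^\Acal(\R^d)$ for every elliptic first-order operator (Remark~\ref{rem:elliptic}). The existence of the limit, however, brings back the rank-one property.

\begin{theorem}\label{thm:N}
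Let $k=1$. Suppose that, for every $u\in L^1(\R^d;V)$ supported in $\overline{B_1}$, the limit $\lim_n\Hs_n(u)$ exists in $[0,\infty]$ and is finite precisely when $u\in BV^\Acal(\R^d)$. Then $\Acal$ has the rank-one property.
\end{theorem}

Conversely, if the rank-one property holds, Theorem~\ref{thm:rep} provides such energies with $N=2$.

\section{Preliminaries}
We collect some linear algebra and the published estimates that we use. The letter $C$ denotes constants that may change from line to line.

\subsection{The rank-one property}
The first lemma is elementary; compare~\cite{AR1}.

\begin{lemma}\label{lem:alg}
The rank-one property, the equivalence to an operator of the form~\eqref{eq:B}, and the existence of a determining measure are equivalent conditions. An elliptic operator with the rank-one property is $\C$-elliptic.
\end{lemma}

\begin{proof}
The rank-one property says that $\Ncal$ is the common kernel of the functionals $M\mapsto\dpr{M(\omega),v}$ with $v\perp\Ncal(\omega)$. Finitely many of them suffice, which gives~\eqref{eq:B}. If $\Acal$ is equivalent to~\eqref{eq:B}, then $v_i\perp\Ncal(\omega_i)$, so $\frac1n\sum_i\delta_{\omega_i}$ is determining. The existence of a determining measure clearly implies the rank-one property.

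Now let $\Abb(\xi)z=0$ for complex $\xi,z\ne0$. For each $i$, we have $\dpr{\xi,\omega_i}=0$ or $\dpr{z,v_i}=0$. This remains true when $\xi$ and $z$ are each replaced by a non-zero real or imaginary part. Thus $\Acal$ is not elliptic.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $\mathcal K\subset\Pcal$ be a subspace, and let $M\in\Pcal$ be such that at every point of $\Sbb^{d-1}$ it agrees with some element of $\mathcal K$. For each $\delta>0$ there are $M_1,\dots,M_n\in\mathcal K$ such that, for all $h\in\R^d$ and all semi-norms $f$ on $V$,
\[
f(M(h))\le\delta|h|^k\max_{|z|=1}f(z)+\sum_{i=1}^nf(M_i(h)).
\]
\end{lemma}

\begin{proof}
The open sets $\{\omega:|M(\omega)-M'(\omega)|<\delta\}$, $M'\in\mathcal K$, cover the sphere. Take a finite subcover, and use the triangle inequality and homogeneity.
\end{proof}

\begin{lemma}\label{lem:sup}
Let $(q_\alpha)$ be a bounded family of semi-norms on $\Pcal$. There are $n\le\dim\Pcal$ indices $\alpha_i$ such that $\sup_\alpha q_\alpha\le2\sum_{i=1}^n q_{\alpha_i}$.
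\end{lemma}

\begin{proof}
Let $\Lambda$ be the bounded set of linear functionals that are dominated by some $q_\alpha$, so that $\sup_\alpha q_\alpha=\sup_{\ell\in\Lambda}|\ell|$. Choose in $\Lambda$ a basis of its span whose determinant is, in absolute value, at least half the supremum over all such choices. By Cramer's rule, every $\ell\in\Lambda$ has coefficients in $[-2,2]$ in this basis.
\end{proof}

\subsection{Poincar\'e and Korn inequalities}
Let $\Acal$ be $\C$-elliptic. We use two consequences of Smith's representation formula~\cite{Smith}; see also~\cite{Kal,DG}.

First, let $p\in[1,\infty)$ and let $U$ be open and star-shaped with respect to a ball of radius $s$, with $\diam U\le\Lambda s$. For each $u\in X^\Acal_p(U)$ there is a polynomial $R$ such that
\begin{equation}\label{eq:poincare}
\Acal R=0,\qquad\int_U|u-R|^p\le C(\Acal,p,\Lambda)\,s^{kp}\int_U|\Acal u|^p.
\end{equation}
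(The case of measures follows from the smooth case by mollifying $u$ on slightly contracted copies of $U$.) Second, if $p\in(1,\infty)$ and $\Omega$ is a bounded Lipschitz domain, then
\begin{equation}\label{eq:korn}
X_p^\Acal(\Omega)=W^{k,p}(\Omega;V),\quad\text{with equivalent norms.}
\end{equation}

\subsection{Ornstein's non-inequality}
We need the vectorial form of Ornstein's theorem~\cite{O}, proved by Kirchheim and Kristensen~\cite{KK}. If $A_1,A_2$ are linear maps on $\Pcal$ and
\[
\|A_2(D^ku)\|_{L^1}\le C\|A_1(D^ku)\|_{L^1}\qquad\text{for all }u\in C_c^\infty(\R^d;V),
\]
then $\ker A_1\subset\ker A_2$.

\section{Proof of the representation formula}
Fix $u\in L^p(\Omega;V)$ and put $f(h,z)\coloneqq\dist(z,\Ncal(h))=\inf_{M\in\Ncal}|z-M(h)|$. This function is upper semicontinuous, hence Borel. The left-hand integral in~\eqref{eq:rep} equals $\int e\,d\tau_\eps$, where
\[
e(r)\coloneqq r^{-kp}\int_{\Sbb^{d-1}}\int_{\Omega_{r\omega}}f(\omega,\Delta^k_{r\omega}u)^p\,dx\,d\sigma(\omega)\le(2/r)^{kp}\|u\|_{L^p}^p.
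\]
To prove Theorem~\ref{thm:rep}, it is therefore enough to show that $e(r)\to\int_\Omega\Qbf_p(\Acal u)^p$ as $r\to0^+$. We denote by $u_\eta$ a standard mollification of $u$ at scale $\eta$. If $w$ is smooth near the segment $[x,x+kh]$, then
\begin{equation}\label{eq:ftc}
\Delta_h^kw(x)=\int_{[0,1]^k}\partial_h^kw\big(x+(t_1+\dots+t_k)h\big)\,dt.
\end{equation}

\subsection{Proof of the upper bound}
We may assume that $u\in X^\Acal_p(\Omega)$. For each $\omega$, the formula $g(\omega,AM)\coloneqq f(\omega,M(\omega))$ defines a semi-norm on $W$, and $\int g(\omega,\cdot)^p\,d\sigma=\Qbf_p^p$.

Let $h=r\omega$, and let $\Omega_h'$ be the open set of all $x$ with $[x,x+kh]\subset\Omega$. If $K\subset\Omega'_h$ is compact, the segments starting from $K$ lie in some open set $U\Subset\Omega$. For small $\eta$, identity~\eqref{eq:ftc} and two applications of Jensen's inequality give
\[
r^{-kp}\int_Kf(\omega,\Delta_h^ku_\eta)^p\le\int_Ug(\omega,\Acal u_\eta)^p\le\int_\Omega g(\omega,\Acal u)^p.
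\]
Let $\eta\to0$ and $K\uparrow\Omega_h'$, and integrate in $\omega$. We find that the sets $\Omega'_{r\omega}$ contribute at most $\int_\Omega\Qbf_p(\Acal u)^p$ to $e(r)$. If $\Omega$ is convex, then $\Omega_h'=\Omega_h$ and the upper bound is proved.

Suppose now that $\Omega$ is Lipschitz and $\Acal$ is elliptic. By Lemma~\ref{lem:alg}, $\Acal$ is $\C$-elliptic. Put $s=kr$. There is $\Lambda$ such that, for small $s$ and all $y\in\partial\Omega$, some open set $U_y$ with
\[
\Omega\cap B_{2s}(y)\subset U_y\subset\Omega\cap B_{\Lambda s}(y)
\]
is star-shaped with respect to a ball of radius $s$. Indeed, if near $y=0$ the set $\Omega$ is the epigraph of an $L$-Lipschitz function $\gamma$, one can take $U_y=\{|x'|<2s,\ \gamma(x')<x_d<(6L+4)s\}$.

Let $Y$ be a maximal $s$-separated subset of $\partial\Omega$. The sets $U_y$, $y\in Y$, have bounded overlap. Let $R_y$ be the polynomial given by~\eqref{eq:poincare} on $U_y$. Since $D^kR_y\in\Ncal$ on all of $\R^d$, identity~\eqref{eq:ftc} shows that $\Delta_h^kR_y\in\Ncal(h)$ everywhere. If $x\in\Omega_h\setminus\Omega_h'$, the segment $[x,x+kh]$ meets $\partial\Omega$, so the points $x,x+h,\dots,x+kh$ all lie in a single $U_y$ with $y\in Y$. For this $y$ we have $f(h,\Delta_h^ku(x))\le|\Delta_h^k(u-R_y)(x)|$. Consequently,
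\begin{align*}
r^{-kp}\int_{\Omega_h\setminus\Omega_h'}f(h,\Delta^k_hu)^p&\le Cr^{-kp}\sum_{y\in Y}\int_{U_y}|u-R_y|^p\\
&\le C\int_{\{x\in\Omega\,:\,\dist(x,\partial\Omega)<\Lambda kr\}}|\Acal u|^p.
\end{align*}
The last term does not depend on $\omega$ and tends to zero with $r$. This proves the upper bound.\qed

\subsection{Proof of the lower bound}
We use the mollification argument of~\cite{AB}, where it is attributed to E.~Stein. Let $U\Subset\Omega$ be open and let $kr<\eta<\frac12\dist(U,\partial\Omega)$. Then $U+B_\eta\subset\Omega_{r\omega}$, and Jensen's inequality yields
\[
\int_{\Sbb^{d-1}}\int_Uf\big(\omega,r^{-k}\Delta_{r\omega}^ku_\eta\big)^p\,dx\,d\sigma\le e(r).
\]
As $r\to0$, we have $r^{-k}\Delta^k_{r\omega}u_\eta\to\partial_\omega^ku_\eta$ uniformly on $U\times\Sbb^{d-1}$. Hence
\[
\int_U\Qbf_p(\Acal u_\eta)^p\le\liminf_{r\to0^+}e(r).
\]
Suppose that the right-hand side is finite. Since $\Qbf_p$ is a norm, we may let $\eta\to0$ by weak compactness and lower semicontinuity, in $L^p$ if $p>1$ and in the space of measures if $p=1$. Letting $U\uparrow\Omega$, we obtain $u\in X_p^\Acal(\Omega)$ and the lower bound. The proof of Theorem~\ref{thm:rep} is complete.\qed

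\section{Proof of the classification}

\subsection{The operator generated by a criterion}
The energies of a criterion need not converge. Nevertheless, their behavior at small scales is always described by an operator of the form~\eqref{eq:B}. Given $\eps_0>0$, we set
\[
S(u)\coloneqq\sup_{\eps<\eps_0}\Gs_\eps(u)^{1/p},\qquad
q_{\eps,r}(M)\coloneqq\Big(\int_{\{|h|<r\}}f_\eps(h,M(h))^p\,d\nu_\eps\Big)^{1/p},
\]
and
\[
q_r\coloneqq\sup_{\eps<\eps_0}q_{\eps,r},\qquad q\coloneqq\lim_{r\to0^+}q_r=\inf_{r>0}q_r.
\]

\begin{proposition}\label{prop:blowup}
Let $p\in[1,\infty)$ and let $\Gs_\eps$ be a $p$-criterion for $\Acal$ on an arbitrary open set $\Omega$. If $\eps_0$ is small, then $q$ is a semi-norm on $\Pcal$, and $\ker q$ is the null space in $\Pcal$ of an operator $\Bcal$ of the form~\eqref{eq:B}. Moreover,
\begin{align}
\|u\|_{L^p}+S(u)&\asymp\|u\|_{X_p^\Acal}&&\text{for }u\in X^\Acal_p(\Omega),\label{eq:equiv}\\
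\|\Bcal u\|_{L^p(\Omega)}&\le C\|u\|_{X^\Acal_p}&&\text{for }u\in X^\Acal_p(\Omega)\cap C^\infty(\Omega;V),\label{eq:Bbelow}\\
\|\Bcal u\|_{L^p}&\asymp\|\Acal u\|_{L^p}&&\text{for }u\in C_c^\infty(\R^d;V),\label{eq:AeqB}
\end{align}
and~\eqref{eq:symbol} holds. If $p=1$, then $\ker q=\Ncal$, so that $\Acal$ has the rank-one property.
\end{proposition}

\begin{proof}
\emph{Step 1. Uniform bounds.} By Fatou's lemma, $\Gs_\eps^{1/p}$ is a lower semicontinuous extended semi-norm on $L^p(\Omega;V)$. The closed, convex and symmetric sets
\[
\{u\in X_p^\Acal(\Omega):\Gs_\eps(u)\le n\text{ for all }\eps<1/n\},\qquad n\in\mathbb N,
\]
cover $X^\Acal_p(\Omega)$. By Baire's theorem, one of them contains a ball around the origin. Thus $S(u)\le C\|u\|_{X_p^\Acal}$ if $\eps_0$ is small. The space $\{u\in L^p:S(u)<\infty\}$ is complete under $\|u\|_{L^p}+S(u)$, and by the criterion it coincides with $X_p^\Acal(\Omega)$. The open mapping theorem gives~\eqref{eq:equiv}.

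Fix a non-zero $\varphi\in C_c^\infty(\Omega)$. There are $c,r_1>0$ such that $\|\Delta_h^k\varphi\|_{L^p(\Omega_h)}\ge c|h|^k$ for $|h|<r_1$. We test~\eqref{eq:equiv} with $\varphi z$, where $z$ runs through a basis of $V$, and we use~\eqref{eq:tail} for $|h|\ge r_1$. After decreasing $\eps_0$, we obtain
\begin{equation}\label{eq:levy}
\sup_{\eps<\eps_0}\int\min\{1,|h|\}^{kp}\,|f_\eps|^p\,d\nu_\eps<\infty.
\end{equation}
In particular, the semi-norms $q_{\eps,r}$ with $r\le1$ are uniformly bounded, and $q$ is a semi-norm.

\emph{Step 2. The kernel of $q$.} Suppose that $M$ agrees at every point of the sphere with some element of $\ker q$. By Lemma~\ref{lem:cover} and~\eqref{eq:levy}, for each $\delta>0$ there are finitely many $M_i\in\ker q$ such that
\[
q_r(M)\le C\delta+\sum_iq_r(M_i)\qquad\text{for all }r\le1.
\]
Letting $r\to0$ and then $\delta\to0$, we get $q(M)=0$. As in Lemma~\ref{lem:alg}, $\ker q$ is therefore the null space of some operator $\Bcal$ of the form~\eqref{eq:B}. Semi-norms on $\Pcal$ with the same kernel are comparable, so $q(D^ku)\asymp|\Bcal u|$ pointwise.

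\emph{Step 3. Comparison of $S$ and $q$.} Let $u\in X_p^\Acal(\Omega)$ be smooth and let $U\Subset\Omega$. For small $h$, we have $U\subset\Omega_h$ and $|\Delta_h^ku-\partial_h^ku|\le C_{u,U}|h|^{k+1}$ on $U$. Minkowski's inequality and~\eqref{eq:levy} give, for small $r$ and all $\eps<\eps_0$,
\[
\|q_{\eps,r}(D^ku)\|_{L^p(U)}\le S(u)+C_{u,U}\,r.
\]
By Lemma~\ref{lem:sup} and $q\le q_r$, it follows that
\[
\|q(D^ku)\|_{L^p(U)}\le2\dim\Pcal\,\big(S(u)+C_{u,U}\,r\big).
\]
Letting $r\to0$ and $U\uparrow\Omega$ proves~\eqref{eq:Bbelow}.

In the other direction, let $u\in C_c^\infty(\Omega;V)$. Using~\eqref{eq:ftc} and Jensen's inequality for $|h|<r$, and~\eqref{eq:levy} for $|h|\ge r$, we find
\begin{equation}\label{eq:Sabove}
S(u)\le\|q_r(D^ku)\|_{L^p}+C_r\|u\|_{L^p}.
\end{equation}

\emph{Step 4. Conclusion.} Given $u\in C_c^\infty(\R^d;V)$ and $x_0\in\Omega$, apply~\eqref{eq:equiv}, \eqref{eq:Bbelow} and~\eqref{eq:Sabove} to $\lambda^{k-d/p}u((x-x_0)/\lambda)$. As $\lambda\to0$, the $L^p$ norm of this function tends to zero, while the norms involving $k$-th derivatives do not change. Hence
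\[
\|\Bcal u\|_{L^p}\le C\|\Acal u\|_{L^p}\le C\|q_r(D^ku)\|_{L^p},
\]
with constants independent of $r$. Letting $r\to0$ yields~\eqref{eq:AeqB}. To obtain~\eqref{eq:symbol}, insert $u=t^{-k}\varphi(x)\cos(t\dpr{\xi,x})z$ into~\eqref{eq:AeqB} and let $t\to\infty$. If $p=1$, Ornstein's theorem applies to both inequalities in~\eqref{eq:AeqB} and gives $\ker q=\Ncal$.
\end{proof}

\subsection{Necessity of ellipticity}
For a non-elliptic operator we construct a domain with small peaks at all dyadic scales, each of which can be displaced while keeping $\Acal u=0$.

\begin{lemma}\label{lem:crater}
If $\Acal$ is not elliptic, there is a bounded Lipschitz domain on which $\Acal$ has no $p$-criterion for any $p\in[1,\infty)$.
\end{lemma}

\begin{proof}
Choose coordinates $x=(x',x_d)$ and a unit vector $z$ such that $\Abb(e_d)z=0$. For $l\ge1$, let $s_l=2^{-l}$ and $c_l=100k\,s_le_1\in\R^{d-1}$. Set
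\[
\gamma(x')\coloneqq-\sum_{l\ge1}\big(s_l-\big||x'-c_l|-s_l\big|\big)_+.
\]
The summands have disjoint supports, so $\gamma$ is $1$-Lipschitz, and
\[
\Omega\coloneqq\{|x'|<200k,\ -200k<x_d<\gamma(x')\}
\]
is a bounded Lipschitz domain. The cone $T_l\coloneqq\{-s_l<x_d<-|x'-c_l|\}$ is a connected component of $\Omega\cap\{x_d>-s_l\}$. Near each point of $\Omega$, its indicator function depends only on $x_d$. Thus $u_l\coloneqq z\mathbf 1_{T_l}$ satisfies $\Acal u_l=0$ in $\Omega$.

Let $5s_l\le|h|<10s_l$, and suppose first that $h_d\le0$. For $x\in T_l$ and $1\le j\le k$, the point $x+jh$ lies in $\{x_d<0\}$. It is outside the cylinder $\{|x'-c_l|\le2s_l,\ -s_l\le x_d\le0\}$, whose diameter is less than $5s_l$. It is also outside the corresponding cylinders for $l'\ne l$, because $|c_l-c_{l'}|\ge50k\max\{s_l,s_{l'}\}$. Hence $x+jh\in\Omega\setminus T_l$. This shows that $T_l\subset\Omega_h$ and $\Delta_h^ku_l=\pm z$ on $T_l$. If $h_d>0$, the same holds on $T_l-kh$.

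If $\Gs_\eps$ were a $p$-criterion, then~\eqref{eq:equiv} would give, for $\eps<\eps_0$ and all $l$,
\[
|T_l|\int_{\{5s_l\le|h|<10s_l\}}f_\eps(h,z)^p\,d\nu_\eps\le\Gs_\eps(u_l)\le C|T_l|.
\]
Summing over the annuli, we get $q_r(\dpr{\xi,\cdot}^kz)\le C|\xi|^kr^k$ for $r\le1$. So the symbol of $\Bcal$ annihilates $z$ for every $\xi$. By~\eqref{eq:symbol}, so does $\Abb(\xi)$, contrary to~\eqref{eq:nondeg}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:class}}
Theorem~\ref{thm:rep} and Lemma~\ref{lem:alg} show that (a) implies (b), and (b) clearly implies (c) and (d). Either of (c) and (d) implies ellipticity, by Lemma~\ref{lem:crater}. Under (d), the rank-one property follows from Proposition~\ref{prop:blowup}.

Under (c), consider a $p$-representation on a bounded domain $\Omega$ and test it with $u=M/k!$, where $M\in\Pcal$. Since $\Delta_h^ku=M(h)$,
\[
\int|\Omega_h|\,f_\eps(h,M(h))^p\,d\nu_\eps\longrightarrow|\Omega|\,\Qbf(AM)^p.
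\]
Taking $M(h)=h_j^kz$, with $1\le j\le d$ and $z$ in a basis of $V$, we see that $\int|\Omega_h||h|^{kp}|f_\eps|^p\,d\nu_\eps$ stays bounded as $\eps\to0$. If now $M(\omega)\in\Ncal(\omega)$ for all $\omega$, Lemma~\ref{lem:cover} with $\mathcal K=\Ncal$ gives $\Qbf(AM)\le C\delta$ for all $\delta>0$. Hence $M\in\Ncal$, and (a) holds.

The statement about convex sets follows from Theorem~\ref{thm:rep} and Proposition~\ref{prop:blowup}.\qed

\subsection{Proof of Corollary~\ref{cor:radial}}
Let $\sigma$ be the normalized surface measure.

Assume (a), and let $\Abb(\xi)z=0$ with $\xi\in\R^d\setminus\{0\}$. Then $z\in\Ncal(\omega)$ whenever $\dpr{\xi,\omega}\ne0$. Thus $\dpr{\eta,\cdot}^kz\in\Ncal$ for all $\eta\in\R^d$, and $z=0$ by~\eqref{eq:nondeg}. So $\Acal$ is elliptic, and Theorem~\ref{thm:rep} gives~\eqref{eq:rep} and (c).

Assume (c). In this case $q(M)=\int f(\omega,M(\omega))\,d\sigma$, and $\ker q=\Ncal$ by Proposition~\ref{prop:blowup}. Using a basis of $\Ncal$, we see that $f(\omega,\cdot)$ vanishes on $\Ncal(\omega)$ for almost every $\omega$. If $M(\omega)\in\Ncal(\omega)$ almost everywhere, it follows that $q(M)=0$ and $M\in\Ncal$. This is (a).

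Condition (b) says that
\begin{equation}\label{eq:Nsym}
\Ncal=\{M\in\Pcal:\dpr{L_iM(h),h^{\otimes m}}=0\text{ for all $h$ and $i$}\}.
\end{equation}
It implies (a), because a polynomial that vanishes almost everywhere is zero.

Finally, assume (a). We use a polynomial formula for projections, as in~\cite{Raita}. Let $(M_j)$ be a basis of $\Ncal$ and put $G(h)\coloneqq\sum_jM_j(h)\otimes M_j(h)$. This is a symmetric map on $V$ with image $\Ncal(h)$. If $s$ is its maximal rank, then $\det(t\,\mathrm{Id}-G(h))=t^{\dim V-s}\chi_h(t)$, where $\chi_h(t)$ is a polynomial in $(h,t)$ and $\chi_h(0)\ne0$ for almost every $h$. The matrix $P(h)\coloneqq\chi_h(G(h))$ is a homogeneous polynomial of degree $m=2ks$. Where $\chi_h(0)\ne0$, it is $\chi_h(0)$ times the orthogonal projection onto $\Ncal(h)^\perp$. By (a), $M\in\Ncal$ if and only if $P(h)M(h)\equiv0$. This is~\eqref{eq:Nsym} for the maps defined by $\dpr{L_iz,h^{\otimes m}}=\dpr{P(h)z,z_i}$, where $(z_i)$ is a basis of $V$.\qed

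\subsection{Proof of Theorem~\ref{thm:p}}
Operators that satisfy~\eqref{eq:symbol} need not have constant rank, so Mikhlin's theorem does not apply to them in general. We use instead the Marcinkiewicz theorem~\cite[Cor.~6.2.5]{Grafakos}: a function $a(y)$ that is smooth off the coordinate hyperplanes and satisfies $|y^\alpha\partial^\alpha a(y)|\le C_\alpha$ for all multi-indices $\alpha$ is an $L^p$ Fourier multiplier for $1<p<\infty$.

\begin{lemma}\label{lem:mult}
Assume~\eqref{eq:symbol} and let $\Bcal$ be the corresponding operator~\eqref{eq:B}. Then $X_p^\Acal(\R^d)=X_p^\Bcal(\R^d)$ for all $p\in(1,\infty)$.
\end{lemma}

\begin{proof}
Adding pairs with $v_i=0$, we may assume that the forms $\ell_i\coloneqq\dpr{\cdot,\omega_i}$ span the dual of $\R^d$. Let $O$ be the set where none of them vanishes. By~\eqref{eq:nondeg}, the symbols $\Abb$ and $\Bbf$ are injective on $O$. For $\xi\in O$, introduce the norm
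\[
|\eta|_\xi\coloneqq\max_i|\ell_i(\eta)/\ell_i(\xi)|.
\]
Call a smooth function on $O$ \emph{tame} if, for each $j\ge0$, its $j$-th differential at $\xi$ is bounded with respect to $|\cdot|_\xi$, uniformly in $\xi$. By polarization, it suffices to bound the derivatives at $t=0$ along the lines $\xi+t\eta$ with $|\eta|_\xi\le1$. Products of tame functions are tame.

\emph{Claim 1. The function $\mathfrak m\coloneqq\Bbf(\Abb^*\Abb)^{-1}\Abb^*$ is tame.} Fix $\xi,\eta$ as above. Put $T=(\Abb(\xi)^*\Abb(\xi))^{-1/2}$, $a(t)=\Abb(\xi+t\eta)T$ and $b(t)=\Bbf(\xi+t\eta)T$. For $|t|\le1$ we have $|\ell_i(\xi+t\eta)|\le2|\ell_i(\xi)|$, so~\eqref{eq:symbol} gives
\[
|a(t)z|+|b(t)z|\le C|\Abb(\xi)Tz|=C|z|.
\]
Thus $a$ and $b$ are polynomials of degree at most $k$ with uniformly bounded coefficients, and $a(0)^*a(0)=\mathrm{Id}$. The claim follows, since $\mathfrak m(\xi+t\eta)=b(a^*a)^{-1}a^*$ near $t=0$.

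Next, let $I,J$ range over the index sets for which $(\ell_i)_{i\in I}$ is a basis, and put
\[
\chi_I\coloneqq\frac{\prod_{i\in I}\ell_i^{-2}}{\sum_J\prod_{j\in J}\ell_j^{-2}}.
\]
These functions are tame, because
\[
\chi_I(\xi+t\eta)=\frac{\chi_I(\xi)g_I(t)}{\sum_J\chi_J(\xi)g_J(t)},\qquad g_J(t)\coloneqq\prod_{j\in J}\Big(1+t\frac{\ell_j(\eta)}{\ell_j(\xi)}\Big)^{-2},
\]
and the denominator equals $1$ at $t=0$. Choose a smooth function $\zeta\ge0$ that vanishes near $0$ and is positive on $[2^{-n},1]$. At each point some $\chi_J$ is at least $2^{-n}$. Therefore the functions $\psi_I\coloneqq\zeta(\chi_I)/\sum_J\zeta(\chi_J)$ form a tame partition of unity on $O$.

\emph{Claim 2. Each $\psi_I\mathfrak m$ is an $L^p$ multiplier.} Let $(b_i)_{i\in I}$ be the basis dual to $(\ell_i)_{i\in I}$. If $\ell_j(b_i)\ne0$, replacing $i$ by $j$ in $I$ gives a basis $J$, and $\chi_J/\chi_I=\ell_i^2/\ell_j^2$. As $\chi_I\ge c>0$ on $O\cap\supp\psi_I$, on this set we have
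\[
|\ell_i(\xi)|\le C|\ell_j(\xi)|\qquad\text{whenever }i\in I\text{ and }\ell_j(b_i)\ne0.
\]
This has two consequences. First, $\psi_I\mathfrak m$ extends by zero to a smooth function off the hyperplanes $\{\ell_i=0\}$, $i\in I$. Second, $|\ell_i(\xi)b_i|_\xi\le C$ on $O\cap\supp\psi_I$. By tameness, $\psi_I\mathfrak m$ satisfies the Marcinkiewicz conditions in the coordinates $y_i=\ell_i(\xi)$, $i\in I$. Linear changes of variables preserve $L^p$ multipliers, so the claim is proved.

Since $\Bbf=\mathfrak m\Abb$ on $O$, summing over $I$ gives $\|\Bcal u\|_{L^p}\le C\|\Acal u\|_{L^p}$ for test functions, and by density on $W^{k,p}(\R^d;V)$. Exchanging $\Abb$ and $\Bbf$ gives the reverse inequality. It remains to apply both inequalities to the mollifications of an arbitrary $u\in L^p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:p}]
In (ii), necessity is contained in Proposition~\ref{prop:blowup}. Sufficiency follows from Lemma~\ref{lem:mult} and Theorem~\ref{thm:rep} applied to $\Bcal$.

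In (i), sufficiency follows from~\eqref{eq:korn} and Theorem~\ref{thm:rep} applied to $D^k$. Conversely, suppose that there is a $p$-criterion on every bounded Lipschitz domain. By Lemma~\ref{lem:crater}, $\Acal$ is elliptic. Let $\Bcal$ be the operator given by Proposition~\ref{prop:blowup} on $B_1$. It is elliptic by~\eqref{eq:symbol}, hence $\C$-elliptic by Lemma~\ref{lem:alg}. Combining~\eqref{eq:korn} for $\Bcal$ with~\eqref{eq:Bbelow}, we get
\[
\|D^ku\|_{L^p(B_1)}\le C\big(\|u\|_{L^p(B_1)}+\|\Acal u\|_{L^p(B_1)}\big)\qquad\text{for }u\in C^\infty(\R^d;V).
\]
Taking real and imaginary parts extends this to complex-valued maps. If $\Abb(\xi)z=0$ for complex $\xi,z\ne0$, then $u=e^{t\,\xi\cdot x}z$ violates it as $t\to\infty$. Thus $\Acal$ is $\C$-elliptic.
\end{proof}

\section{Differences with more than two points}
In this section $k=p=1$. We show that the existence of the limit forces a jump to have the same energy as a smooth transition of the same height, and that this is possible only for differences whose first moment has rank at most one.

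\subsection{The energy of a jump}
Let $\theta=(h_j,v_j)_{j\le N}$ be an $N$-point difference, with moment $m_\theta\coloneqq\sum_jv_j\otimes h_j$. For any numbering of the points, summation by parts gives
\begin{equation}\label{eq:abel}
\theta u(x)=\sum_{i<N}\dpr{u(x+h_{i+1})-u(x+h_i),w_i},\qquad w_i\coloneqq\sum_{j>i}v_j.
\end{equation}
Let $\|\theta\|$ be the minimum of $\sum_i|h_{i+1}-h_i||w_i|$ over all numberings. Then $|m_\theta|\le\|\theta\|$ and, if $|h_j|\le r$ for all $j$,
\begin{equation}\label{eq:theta}
\|\theta u\|_{L^1}\le\|\theta\|\,|Du|(\R^d),\qquad
\|\theta u-\dpr{Du,m_\theta}\|_{L^1}\le Cr\|\theta\|\,\|D^2u\|_{L^1},
\end{equation}
for $u\in BV$ and $u\in C_c^\infty$ respectively. Define
\[
J_\theta(\xi,z)\coloneqq\int_\R\Big|\sum_{j\,:\,\dpr{h_j,\xi}>t}\dpr{v_j,z}\Big|\,dt.
\]
For $|\xi|=1$, this is the energy per unit area of a jump $z$ across $\xi^\perp$. If the points are numbered so that $\dpr{h_j,\xi}$ is non-decreasing, then
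\begin{equation}\label{eq:J}
J_\theta(\xi,z)=\sum_{i<N}\dpr{h_{i+1}-h_i,\xi}\,|\dpr{w_i,z}|\ \ge\ |\dpr{m_\theta\xi,z}|.
\end{equation}
Below, integrals in $\xi$ and $z$ are taken over the unit balls of $\R^d$ and $V$. There is $c=c(N,d)>0$ such that the inequalities $|\dpr{h_i-h_j,\xi}|\ge c|h_i-h_j|$ hold simultaneously on at least half of $B_1$. Hence~\eqref{eq:J} implies
\begin{equation}\label{eq:size}
\|\theta\|\le C\iint J_\theta(\xi,z)\,d\xi\,dz,
\end{equation}
with $C$ depending only on $N$, $d$ and $V$. Finally, put
\[
\gap(\theta)\coloneqq\iint\big(J_\theta(\xi,z)-|\dpr{m_\theta\xi,z}|\big)\,d\xi\,dz\ge0.
\]

\begin{lemma}\label{lem:gap}
For each $\delta>0$ there is $c>0$ with the following property. If $\theta$ is an $N$-point difference and $m_\theta$ has distance at least $\delta|m_\theta|$ from the matrices of rank at most one, then $\gap(\theta)\ge c|m_\theta|$.
\end{lemma}

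\begin{proof}
Otherwise, by homogeneity in $(v_j)$, there are $\theta_n=(h^n_j,v^n_j)_j$ such that $\gap(\theta_n)\to0$ and $m_{\theta_n}\to m$, where $m$ has rank at least two. Passing to a subsequence, we may assume that the set of pairs with $h_i^n\ne h_j^n$ is fixed, that the directions of these vectors $h^n_i-h^n_j$ converge to unit vectors $a_{ij}$, and that for almost every $z$
\[
J_{\theta_n}(\cdot,z)\longrightarrow|\dpr{\cdot,m^Tz}|\qquad\text{in }L^1(B_1).
\]
Since $m$ has rank at least two, we can choose such a $z$ for which $b\coloneqq m^Tz$ lies on none of the lines $\R a_{ij}$. Then there is a closed ball $K\subset B_1$, centered on $b^\perp$, that meets none of the hyperplanes $a_{ij}^\perp$. For large $n$, the order of the numbers $\dpr{h^n_j,\xi}$ does not change as $\xi$ varies in $K$. By~\eqref{eq:J}, $J_{\theta_n}(\cdot,z)$ is linear on $K$. The limit $|\dpr{\cdot,b}|$ is not, which is a contradiction.
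\end{proof}

\subsection{Proof of Theorem~\ref{thm:N}}
We discard finitely many indices $n$ whenever necessary.

\emph{Step 1. Uniform bounds.} Baire's theorem, applied as in Proposition~\ref{prop:blowup}, gives
\begin{equation}\label{eq:Hbound}
\Hs_n(u)\le C\|u\|_{BV^\Acal}\qquad\text{if }\supp u\subset\overline{B_1}.
\end{equation}
Let $\xi,z$ be unit vectors, and let $K$ be a cube of side $1/d$, centered at the origin, with a face normal to $\xi$. Integrating near the middle part of this face, we find $\|\theta(z\mathbf 1_K)\|_{L^1}\ge(2d)^{1-d}J_\theta(\xi,z)$ as soon as $r_n<1/(4d)$. Together with~\eqref{eq:Hbound} and~\eqref{eq:size}, this yields
\begin{equation}\label{eq:mass}
\sup_n\int\|\theta\|\,d\pi_n<\infty.
\end{equation}

\emph{Step 2. Jumps and smooth transitions have the same limit energy.} Fix unit vectors $\xi,z$ and set
\[
\alpha_n\coloneqq\int|\dpr{m_\theta\xi,z}|\,d\pi_n,\qquad\beta_n\coloneqq\int J_\theta(\xi,z)\,d\pi_n.
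\]
By Step~1, $0\le\alpha_n\le\beta_n\le C$, uniformly in $\xi$ and $z$. We claim that $\beta_n-\alpha_n\to0$.

Write $x=x'+t\xi$ with $x'\perp\xi$, and fix a non-negative $\varphi\in C_c^\infty(\xi^\perp\cap B_{1/2})$ with integral one. For $0<\ell<1/8$, let $\mathcal D$ be the set of distribution functions $g\colon\R\to[0,1]$ of probability measures on $[0,\ell]$. It is compact for the distance of $L^1(0,\ell)$. For $g\in\mathcal D$, put
\[
\psi(t)\coloneqq g(t)-g(t-2\ell),\qquad u_g(x)\coloneqq\varphi(x')\psi(t)z,
\]
and
\[
I_n(g)\coloneqq\int\!\!\int_\R\Big|\sum_j\dpr{v_j,z}\,g(t+\dpr{h_j,\xi})\Big|\,dt\,d\pi_n.
\]
For $|a|,|b|\le r_n$, the $L^1$ distance between $u_g(x+a)-u_g(x+b)$ and $\varphi(x')\big(\psi(t+\dpr{a,\xi})-\psi(t+\dpr{b,\xi})\big)z$ is at most
\[
|a-b|\,\|\nabla\varphi\|_{L^1}\big(\|\psi\|_{L^1}+r_n|D\psi|(\R)\big)\le C|a-b|(\ell+r_n).
\]
If $r_n<\ell/2$, the differences of $g$ and those of $g(\cdot-2\ell)$ have disjoint supports. So~\eqref{eq:abel} and~\eqref{eq:mass} give
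\begin{equation}\label{eq:oneD}
|\Hs_n(u_g)-2I_n(g)|\le C\ell,
\end{equation}
with $C$ independent of $g$, $\ell$ and $n$. If $g$ is smooth, then $I_n(g)=\alpha_n+o(1)$, by~\eqref{eq:mass} and the one-dimensional version of~\eqref{eq:theta}. If $g$ is a step function with finitely many jumps, then $I_n(g)=\beta_n$ once $2r_n$ is smaller than the distances between the jumps.

By~\eqref{eq:theta}, \eqref{eq:mass} and dominated convergence, each map $g\mapsto\Hs_n(u_g)$ is continuous on $\mathcal D$. By hypothesis, these maps converge pointwise to a finite limit. By Baire's theorem on pointwise limits, this limit has a point of continuity. Both smooth functions and step functions are dense in $\mathcal D$, so there is one of each kind for which the limits differ by at most $\ell$. Now~\eqref{eq:oneD} gives $\limsup_n(\beta_n-\alpha_n)\le C\ell$, and the claim follows as $\ell\to0$.

Integrating the claim in $\xi$ and $z$, by homogeneity and dominated convergence, we conclude that
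\begin{equation}\label{eq:gap0}
\int\gap(\theta)\,d\pi_n\longrightarrow0.
\end{equation}

\emph{Step 3. The limit on test functions.} Let $\mu_n$ be the image of the measure $|m_\theta|\,\pi_n$ under $\theta\mapsto m_\theta/|m_\theta|$. By~\eqref{eq:mass}, a subsequence converges weakly* to a finite measure $\mu$ on the unit sphere of $V\otimes\R^d$. By Lemma~\ref{lem:gap} and~\eqref{eq:gap0}, $\supp\mu$ consists of rank-one matrices. Thus the kernel of the semi-norm
\[
\bar q(M)\coloneqq\int|\dpr{M,m}|\,d\mu(m)
\]
is the null space of an operator of the form~\eqref{eq:B}. It remains to prove that $\ker\bar q=\Ncal$. By~\eqref{eq:theta} and the existence of the full limit,
\begin{equation}\label{eq:Hlim}
\lim_n\Hs_n(u)=\|\bar q(Du)\|_{L^1}\qquad\text{for }u\in C_c^\infty(B_1;V).
\end{equation}
Applying~\eqref{eq:Hbound} to $\lambda^{1-d}u(\cdot/\lambda)$ and letting $\lambda\to0$, we get $\|\bar q(Du)\|_{L^1}\le C\|\Acal u\|_{L^1}$ for all test functions. By Ornstein's theorem, $\Ncal\subset\ker\bar q$.

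\emph{Step 4. Conclusion.} Suppose that this inclusion is strict. By Ornstein's theorem, there are test functions $u_j$, $j\ge1$, with
\[
\|\Acal u_j\|_{L^1}=1,\qquad\|\bar q(Du_j)\|_{L^1}\le2^{-j}.
\]
Translations and the above rescaling preserve these properties. Moreover, for fixed $n$ and $j$, we have $\Hs_n(\lambda^{1-d}u_j(\cdot/\lambda))\to0$ as $\lambda\to0$. Indeed, the rescaled functions tend to zero in $L^1$, and dominated convergence applies by~\eqref{eq:theta} and~\eqref{eq:mass}.

Fix a sequence of disjoint open balls in $B_1$, and proceed by induction on $j$. Rescale and translate $u_j$ so that it is supported in the $j$-th ball, $\|u_j\|_{L^1}\le2^{-j}$, and $\Hs_{n_i}(u_j)\le2^{-j}$ for all $i<j$. Then use~\eqref{eq:Hlim} to choose $n_j>n_{j-1}$ with $\Hs_{n_j}(u_1+\dots+u_j)\le2$. The sum $u=\sum_ju_j\in L^1$ satisfies $\Hs_{n_j}(u)\le3$ for all $j$. By hypothesis, $u\in BV^\Acal(\R^d)$. This is impossible, because $|\Acal u|$ has mass one in each of the balls.\qed

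\subsection{The role of the hypotheses}

\begin{remark}\label{rem:elliptic}
In Theorem~\ref{thm:N}, convergence cannot be replaced by boundedness. Let $\Acal=\sum_jA_j\partial_j$ be elliptic and put $\Acal_\eps u\coloneqq\eps^{-1}\sum_jA_j(u(\cdot+\eps e_j)-u)$. Then, for all $u\in L^1(\R^d;V)$,
\[
|\Acal u|(\R^d)\le\liminf_{\eps\to0^+}\|\Acal_\eps u\|_{L^1}\le\sup_{\eps>0}\|\Acal_\eps u\|_{L^1}\le C|\Acal u|(\R^d).
\]
The first inequality holds because $\Acal_\eps u\to\Acal u$ in distributions. For the last one, we may take $\eps=1$ by scaling. Let $P(\xi)=\sum_j(e^{i\xi_j}-1)A_j$ and $G=-i(\Abb^*\Abb)^{-1}\Abb^*$, and let $\chi\in C_c^\infty(\R^d)$ equal one near the origin. Then
\[
P=\big[\chi\,\mathrm{Id}+\chi(P-i\Abb)G+P(1-\chi)G\big]\,i\Abb.
\]
The smooth dyadic pieces of $\chi(P-i\Abb)G$ and of $(1-\chi)G$ at frequency $2^l$ have kernels of $L^1$ norm $O(2^{-|l|})$, and $P$ acts by finitely many translations. So the bracket is the Fourier transform of an integrable kernel, which proves the inequality.

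If $\Acal$ is the trace-free symmetric gradient, Theorem~\ref{thm:N} shows that along every sequence $\eps_n\to0$ these energies fail to converge for some $u\in BV^\Acal(\R^d)$.
\end{remark}

\begin{remark}
Theorem~\ref{thm:N} is specific to first order. The scalar operator $\partial_1\partial_2$ lacks the rank-one property, and yet $\eps^{-2}\|\Delta^1_{\eps e_1}\Delta^1_{\eps e_2}u\|_{L^1}\to|\partial_1\partial_2u|(\R^d)$, since this difference quotient is an average of translates of $\partial_1\partial_2u$. We do not classify the higher-order operators that can be represented by such non-collinear differences, nor do we treat arbitrary non-Euclidean norms in~\eqref{eq:H}.
\end{remark}

\end{document}
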